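\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title[Limiting absorption for large weak-$L^{n/2}$ potentials]
{The $L^p$-limiting absorption principle for Schr\"odinger operators with large weak-$L^{n/2}$ potentials and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
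Let $n\ge3$ and let $V$ be a real potential of arbitrary size in $L^{n/2,\infty}(\R^n)$. We prove that $H=-\Delta+V$ satisfies the uniform Sobolev inequality along the positive half-line if and only if it is invertible from $\dot H^1$ to $\dot H^{-1}$. In that case the $L^{\frac{2(n+1)}{n+3}}$-$L^{\frac{2(n+1)}{n-1}}$ limiting absorption principle holds at every positive energy, and its constant depends only on $n$, the norm of $V$ and the norm of the inverse. Neither relative compactness nor repulsivity is assumed. All nonnegative potentials in $L^{n/2,\infty}$ are covered, and no weaker condition on the distribution function of $V$ suffices. Spectral multiplier theorems and endpoint Strichartz estimates follow.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns $L^p$ bounds for the resolvent of $H=-\Delta+V$ on $\R^n$, where $n\ge3$ and $V$ is real, and their consequences for functions of $H$. We begin with the free resolvent $R_0(z)=(-\Delta-z)^{-1}$. By the work of Kenig, Ruiz and Sogge \cite{KRS} and Guti\'errez \cite{Gu},
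\begin{equation}\label{free}
\|R_0(z)\|_{L^{p,2}\to L^{q,2}}\le C|z|^{\frac n2(\frac1p-\frac1q)-1},\qquad z\in\mathbb C\setminus[0,\infty),
\end{equation}
whenever
\begin{equation}\label{range}
\frac2{n+1}\le\frac1p-\frac1q\le\frac2n,\qquad 1<p<\frac{2n}{n+1},\qquad \frac{2n}{n-1}<q<\infty .
\end{equation}
This Lorentz space form (see \cite[Proposition 1.1]{Mi}) contains the $L^p\to L^q$ bound. The Sobolev and Stein--Tomas exponents will be written
\[
p_*=\frac{2n}{n+2},\quad q_*=\frac{2n}{n-2},\qquad p_0=\frac{2(n+1)}{n+3},\quad q_0=\frac{2(n+1)}{n-1}.
\]
Away from zero energy, $L^{p_0}\to L^{q_0}$ bounds for perturbed operators go back to Goldberg and Schlag \cite{GS} and Ionescu and Schlag \cite{IS}. Huang, Yao and Zheng \cite{HYZ} reached the threshold. Their main theorem is the estimate
\begin{equation}\label{hyz}
\sup_{0<\epsilon<1}\|(H-\lambda-i\epsilon)^{-1}\|_{L^{p_0}\to L^{q_0}}\le C_V\lambda^{-\frac1{n+1}},\qquad\lambda>0,
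\end{equation}
for $V\in L^{n/2}\cap L^{n/2+\sigma}$, $\sigma>0$, provided $I+(-\Delta)^{-1}V$ is injective on $L^{q_0}$.

Large scaling-critical potentials have been treated in two ways. The first uses compactness. Mizutani \cite{Mi} proved the analogue of \eqref{free} for $V$ in the closure $L_0^{n/2,\infty}$ of $C_0^\infty$ in $L^{n/2,\infty}$, away from the eigenvalues and resonances of $H$. He excluded positive eigenvalues and resonances when $V\in L^{n/2}$. The class $L_0^{n/2,\infty}$ does not contain $|x|^{-2}$. The second way uses a positive commutator. Following Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}, Bouclet and Mizutani \cite{BM} proved the uniform $L^{p_*,2}\to L^{q_*,2}$ bound for a class of $V\in L^{n/2,\infty}$ with one critical singularity; see also \cite{MZZ}. Besides size conditions on $|x|V$ and $x\cdot\nabla V$, they assume
\begin{equation}\label{repulsive}
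-\Delta+V\ge\delta(-\Delta),\qquad -\Delta-V-x\cdot\nabla V\ge\delta(-\Delta)\qquad\text{for some }\delta>0.
\end{equation}

We show that neither compactness nor the repulsivity condition in \eqref{repulsive} is needed. We norm $L^{n/2,\infty}$ by $\sup_{0<|S|<\infty}|S|^{\frac2n-1}\int_S|V|$. Such a $V$ maps $L^{q_*,2}\supset\dot H^1$ to $L^{p_*,2}\subset\dot H^{-1}$. Hence $L_V=-\Delta+V$ is bounded from $\dot H^1$ to $\dot H^{-1}$.

\begin{definition}\label{def}
Let $V\in L^{n/2,\infty}$ be real. Zero is called regular for $L_V$ if, for some $A$,
\begin{equation}\label{regular}
\|\nabla u\|_{L^2}\le A\|L_Vu\|_{\dot H^{-1}},\qquad u\in\dot H^1 .
\end{equation}
The set of real $V$ satisfying \eqref{regular} and $\|V\|_{L^{n/2,\infty}}\le M$ is denoted by $\cV(M,A)$.
\end{definition}

By symmetry, \eqref{regular} says that $L_V:\dot H^1\to\dot H^{-1}$ is invertible. It follows from the first inequality in \eqref{repulsive}, and also from the hypotheses of \cite{HYZ} (Remark \ref{compare}). If $V\ge0$, it holds with $A=1$. Examples are all measurable $V$ with
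\[
-c_1|x|^{-2}\le V\le c_2|x|^{-2},\qquad c_1<(n-2)^2/4,
\]
and all sums $\sum_jc_j|x-a_j|^{-2}$ with $c_j\ge0$ and $\sum c_j<\infty$, whose poles may be dense. For $V\in\cV(M,A)$, the restriction $H$ of $L_V$ to $\{u\in H^1:L_Vu\in L^2\}$ is self-adjoint (Lemma \ref{elliptic}). We write $R_V(z)=(H-z)^{-1}$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge3$ and $V\in\cV(M,A)$. Let $(p,q)$ satisfy \eqref{range}, with $p\ge p_*$ and $q\le q_*$. Then
\begin{equation}\label{mainest}
\|R_V(z)\|_{L^{p,2}\to L^{q,2}}\le C|z|^{\frac n2(\frac1p-\frac1q)-1},\qquad \Re z\ge0,\quad\Im z\ne0,
\end{equation}
where $C$ depends only on $n,p,q,M,A$. The limits $R_V(\lambda\pm i0):L^{p,2}\to L^{q,2}$ exist in the weak operator topology for every $\lambda>0$. The spectrum of $H$ in $[0,\infty)$ is purely absolutely continuous.
\end{theorem}

The choice $(p,q)=(p_0,q_0)$ gives \eqref{hyz} on all of $\cV(M,A)$ with a single constant. As far as we know, this uniformity is new even for $0\le V\in L^{n/2}$. The proof is by contradiction and gives no explicit value for $C$.

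The main difficulty is to exclude positive eigenvalues. The theorems of Ionescu and Jerison \cite{IJ} and Koch and Tataru \cite{KT} need $V$ to be small, in a critical norm, on small balls and near infinity. A potential in $L^{n/2,\infty}$ need not be small on any open set, and strong unique continuation fails in this class \cite{W1}. We use no unique continuation theorem. Instead we show that, at any given length scale, $V$ can be absorbed into a Carleman estimate outside a bounded number of cubes. This forces an eigenfunction to decay faster than every exponential. Magnifying it about one of the exceptional cubes then produces a nonzero $H^1$ solution at zero energy for another potential in $\cV(M,A)$, which contradicts \eqref{regular}.

For nonnegative potentials all the exponents of the free case are available. We also obtain the Stein--Tomas estimate for the spectral measure, which was proved in \cite{HYZ} for $0\le V\in L^{n/2}\cap L^{n/2+\sigma}$.

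\begin{theorem}\label{positive}
Let $n\ge3$, $V\ge0$ and $\|V\|_{L^{n/2,\infty}}\le M$. Then the bound in \eqref{mainest} holds for all $(p,q)$ satisfying \eqref{range} and all $z\in\mathbb C\setminus[0,\infty)$. Moreover, for $1\le p\le p_0$,
\begin{equation}\label{measure}
\|dE_H(\lambda)\|_{L^p\to L^{p'}}\le C\lambda^{\frac n2(\frac1p-\frac1{p'})-1},\qquad\lambda>0.
\end{equation}
The constants depend only on $n$, $M$ and the exponents.
\end{theorem}

The last theorem shows that each hypothesis of Theorem \ref{main} is needed. In particular the whole range \eqref{range}, which Mizutani obtains on $L_0^{n/2,\infty}$, is not available for all sign-changing potentials in our class.

\begin{theorem}\label{sharp}
Let $n\ge3$.

{\rm(i)} Let $V\in L^{n/2,\infty}$ be real. Suppose that $\|u\|_{L^{q_*,2}}\le C\|(L_V-z_m)u\|_{L^{p_*,2}}$ for all $u\in C_0^\infty$, along some sequence $z_m\to0$. Then zero is regular.

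{\rm(ii)} Let $W\ge0$ be measurable and $W\notin L^{n/2,\infty}$. There is a locally bounded $V\ge0$, with $|\{V>t\}|\le|\{W>t\}|$ for all $t>0$, such that the form sum $-\Delta+V$ violates \eqref{mainest} for every pair in \eqref{range}.

{\rm(iii)} If $(p,q)$ satisfies \eqref{range} and $p<p_*$ or $q>q_*$, then \eqref{mainest} fails for some $V\in L^{n/2,\infty}$ for which zero is regular.
\end{theorem}

Section \ref{sec2} contains the localization lemma and the Carleman estimates. In Section \ref{sec3} we prove Theorems \ref{main} and \ref{positive} and apply them to spectral multipliers and Strichartz estimates. Theorem \ref{sharp} is proved in Section \ref{sec4}. The letters $C,c$ stand for positive constants that may change at each occurrence. Unless stated otherwise, they depend on $V$ only through $M$ and $A$, and we abbreviate $\cV(M,A)$ to $\cV$.

\section{Localization and Carleman estimates}\label{sec2}

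\subsection{The free resolvent}
Let $\mathbb D_+=\{|z|\le1,\ \Im z\ge0\}$. For $z\in\mathbb D_+$ let $\Phi_z$ be the convolution kernel of $R_0(z)$, taken at $z+i0$ if $z\ge0$. It is smooth away from the origin, locally uniformly in $z$, and
\[
|\Phi_z(x)|\le C\big(|x|^{2-n}+|x|^{-\frac{n-1}2}\big).
\]
The bound \eqref{free} extends to the boundary values. We record three further facts.

First, let $\theta_0\in C_0^\infty(B(0,1))$ equal $1$ near the origin. Put $K_z=-\theta_0\Phi_z$ and $\rho_z=[\Delta,\theta_0]\Phi_z$. Then $|K_z|\le C|x|^{2-n}$, the $\rho_z$ form a bounded set in $C_0^\infty(B(0,1))$, and every distribution $u$ satisfies
\begin{equation}\label{split}
u=\rho_z*u+K_z*(\Delta+z)u .
\end{equation}

Second, if $z_m\to1$ in the upper half plane, then
\begin{equation}\label{weak}
g_m\rightharpoonup g\ \text{ in }L^{p_*,2}\quad\Longrightarrow\quad R_0(z_m)g_m\rightharpoonup R_0(1+i0)g\ \text{ in }L^{q_*,2}.
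\end{equation}
Indeed, for $\psi\in C_0^\infty$ the functions $R_0(z_m)\psi$ converge pointwise and are dominated by $C\langle x\rangle^{-(n-1)/2}$. So they converge in $L^{q_*,2}$, and \eqref{weak} follows by duality.

Third, let $f\in L^{p_0}$ satisfy $\hat f=0$ on $S^{n-1}$, and let $v=R_0(1+i0)f$. Then
\begin{equation}\label{IS}
\|\mu v\|_{L^{q_0}}\le C_m\|\mu f\|_{L^{p_0}},\qquad \mu=\Big(\frac{1+|x|^2}{1+\gamma|x|^2}\Big)^m,\quad m\ge0,\quad0<\gamma\le1,
\end{equation}
with $C_m$ independent of $\gamma$. This is due to Ionescu and Schlag. By \cite[Theorem 1.1]{IS}, $R_0(1+i0)$ is bounded from $L^{p_0}$ to their space $X^*\subset L^{q_0}$, whose norm controls $\sup_{R\ge1}m_R(v)$, where $m_R(v)^2=R^{-1}\int_{R\le|x|\le2R}|v|^2$. By \cite[Theorem 1.2]{IS}, $\|\mu v\|_{L^{q_0}}\le C_m\|\mu(\Delta+1)v\|_{L^{p_0}}$ for every $v\in X^*$ with $m_R(v)\to0$ as $R\to\infty$. To check the last condition, note that
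\[
\lim_{R\to\infty}m_R(R_0(1+i0)f)=c\|\hat f\|_{L^2(S^{n-1})}.
\]
For $f\in C_0^\infty$ this follows from the asymptotics of $\Phi_1$. It extends to $L^{p_0}$ by density and the Stein--Tomas theorem.

\subsection{Consequences of regularity at zero}
The class $\cV$ is invariant under translations and under $V\mapsto\tau^{-2}V(\cdot/\tau)$. From $|\{|V|>t\}|\le(M/t)^{n/2}$ we get
\begin{equation}\label{levels}
\|V\one_{|V|>1}\|_{L^t}\le C_t\quad(1\le t<n/2),\qquad\|V\one_{|V|\le1}\|_{L^t}\le C_t\quad(t>n/2).
\end{equation}
For $j\in\mathbb Z^n$, let $Q_j$ and $Q_j^*$ be the cubes with centre $j$ and side lengths $1$ and $3$.

\begin{lemma}\label{elliptic}
Let $V\in\cV$, $|z|\le1$, $u\in H^1_{\rm loc}$ and $f=(L_V-z)u\in H^{-1}$. Then
\begin{equation}\label{cacc}
\|u\|_{H^1(Q_j)}\le C\big(\|u\|_{L^2(Q_j^*)}+d_j\big),\qquad\text{where}\quad\sum_jd_j^2\le C\|f\|_{H^{-1}}^2 .
\end{equation}
The operator $H$ is self-adjoint, and for all $z\notin\R$,
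\begin{equation}\label{offaxis}
\|R_V(z)\|_{H^{-1}\to H^1}\le C(1+|z|)^2|\Im z|^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_j\in C_0^\infty(Q_j^*)$ be translates of one function, equal to $1$ on $Q_j$. We have
\[
L_V(\chi_ju)=\chi_jf+z\chi_ju-2\operatorname{div}(u\nabla\chi_j)+u\Delta\chi_j .
\]
The last three terms have $\dot H^{-1}$ norm at most $C\|u\|_{L^2(Q_j^*)}$. So \eqref{regular} gives the first inequality with $d_j=\|\chi_jf\|_{\dot H^{-1}}$. The bound for $\sum d_j^2$ follows on writing $f=f_0+\operatorname{div}f_1$ with $f_0,f_1\in L^2$. Summing over $j$ with $z=0$ gives
\begin{equation}\label{global}
\|u\|_{H^1}\le C\big(\|u\|_{L^2}+\|L_Vu\|_{H^{-1}}\big),\qquad u\in H^1 .
\end{equation}
Also $|\Im z|\|u\|_{L^2}^2\le\|(L_V-z)u\|_{H^{-1}}\|u\|_{H^1}$. Thus, for $z\notin\R$, both $L_V-z:H^1\to H^{-1}$ and its adjoint $L_V-\bar z$ are bounded below. So $L_V-z$ is invertible, with the bound \eqref{offaxis}. The domain $(L_V-i)^{-1}L^2$ of $H$ is dense in $H^1$, and $H\pm i$ are onto $L^2$. Hence $H$ is self-adjoint.
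\end{proof}

\begin{remark}\label{compare}\rm
Suppose that $V\in L^{n/2}$ and that $I+(-\Delta)^{-1}V$ is injective on $L^{q_0}$. Then zero is regular. Indeed, $V:\dot H^1\to\dot H^{-1}$ is compact, so it is enough to show that any $u\in\dot H^1$ with $L_Vu=0$ lies in $L^{q_0}$. Write $V=V_1+V_2$, with $V_1\in C_0^\infty$ and $V_2$ small in $L^{n/2}$. Since $q_0>n/(n-2)$, the function $(I+(-\Delta)^{-1}V_2)u=-(-\Delta)^{-1}V_1u$ lies in $L^{q_0}\cap L^{q_*}$, and the Neumann series for $u$ converges in both spaces.
\end{remark}

\begin{lemma}\label{compact}
Every sequence $V_m\in\cV$ has a subsequence converging in distributions to some $V\in\cV$. Along this subsequence, $V_mu_m\to Vu$ in distributions whenever $u_m\rightharpoonup u$ in $H^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Fix $p_*<t<n/2$. By \eqref{levels}, a subsequence converges weakly in $L^t_{\rm loc}$ to some $V$, and clearly $\|V\|_{L^{n/2,\infty}}\le M$. Since $t'<q_*$, Rellich's theorem gives the statement about products. Given $f\in\dot H^{-1}$, any weak limit point $u$ of $L_{V_m}^{-1}f$ in $\dot H^1$ therefore satisfies $L_Vu=f$ and $\|\nabla u\|_{L^2}\le A\|f\|_{\dot H^{-1}}$. So $L_V$ is onto. By symmetry it is also injective, and \eqref{regular} follows.
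\end{proof}

For a real Lipschitz function $\phi$ we set
\[
[u]_\phi=\Big(\sum_je^{q_0\phi(j)}\|u\|_{H^1(Q_j)}^{q_0}\Big)^{1/q_0}.
\]
The next lemma replaces the compactness of $R_0(z)V$. It turns a weighted estimate for the Laplacian into one for $L_V$, up to an error on boundedly many cubes. It will matter that these cubes do not depend on the weight.

\begin{lemma}\label{local}
For $\Lambda\ge1$ there are $C$ and $N$, depending only on $n,M,A,\Lambda$, such that each $V\in\cV$ has a set $J\subset\mathbb Z^n$, $1\le\#J\le N$, with the following property.

Let $z\in\mathbb D_+$, let $\phi$ have Lipschitz constant at most $\Lambda$, and let $u\in H^1_{\rm loc}$ satisfy $[u]_\phi<\infty$. Put $f=(L_V-z)u$. Assume either that $f=0$, or that $\phi=0$ and $f\in L^{p_*,2}$. If $v=\rho_z*u$ satisfies
\begin{equation}\label{input}
\|e^\phi v\|_{L^{q_0}}\le\Lambda\|e^\phi(\Delta+z)v\|_{L^{p_0}}+\Gamma
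\end{equation}
for some $\Gamma\ge0$, then
\begin{equation}\label{output}
[u]_\phi\le C\Big(\Gamma+\|f\|_{L^{p_*,2}}+\max_{j\in J}e^{\phi(j)}\|u\|_{L^2(Q_j^*)}\Big).
\end{equation}
If $\phi=0$ and $u\in H^1$, the same bound holds for $\|u\|_{L^{q_*,2}}$.
\end{lemma}

\begin{proof}
Let $b_j=\|V\|_{L^{2n/5}(Q_j)}$ and $t=(2n+1)/4$, so that $\frac{2n}5<\frac n2<t<\frac{n+1}2$. By \eqref{levels}, $\|b\|_{\ell^t}\le C$. For $0<\delta<1$, the set $J=\{0\}\cup\{j:b_j>\delta\}$ therefore satisfies
\begin{equation}\label{few}
\#J\le C\delta^{-t},\qquad\|b\one_{J^c}\|_{\ell^{(n+1)/2}}\le C\delta^{\frac1{2(n+1)}}.
\end{equation}
Let $s=\frac{2n}{n+3}$ and $g=(\Delta+z)u=Vu-f$. Write $\|f\|=\|f\|_{L^{p_*,2}}$ and
\[
y_j=e^{\phi(j)}\|u\|_{H^1(Q_j)},\qquad\gamma_j=e^{\phi(j)}\|g\|_{L^s(Q_j)}.
\]
We have $\frac1s=\frac5{2n}+\frac1{q_*}$. Also $s<p_*<p_0$, so $L^{p_*,2}\subset L^s+L^{p_0}$. The inequalities of H\"older and Sobolev give
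\begin{equation}\label{gamma}
\|\gamma\|_{\ell^{p_0}}\le C\|f\|+C\|by\|_{\ell^{p_0}}.
\end{equation}
As $K_z\in L^{2n/(2n-3)}$, Young's inequality gives
\begin{equation}\label{young}
\|K_z*g\|_{L^2(Q_j)}+\|\rho_z*g\|_{L^\infty(Q_j)}\le C\|g\|_{L^s(Q_j^*)}.
\end{equation}
Now use \eqref{cacc}, \eqref{split} and \eqref{young}, and then \eqref{input} with $(\Delta+z)v=\rho_z*g$. We obtain
\[
\|y\|_{\ell^{q_0}}\le C\big(\|e^\phi v\|_{L^{q_0}}+\|\gamma\|_{\ell^{q_0}}+\|f\|\big)\le C\big(\Gamma+\|\gamma\|_{\ell^{p_0}}+\|f\|\big).
\]
Since $\frac1{p_0}=\frac1{q_0}+\frac2{n+1}$, it follows from \eqref{few} and \eqref{gamma} that
\[
\|y\|_{\ell^{q_0}}\le C(\Gamma+\|f\|)+C\delta^{\frac1{2(n+1)}}\|y\|_{\ell^{q_0}}+C\,\#J\max_{j\in J}y_j .
\]
Fix $\delta=\delta(n,M,A,\Lambda)$ so that the middle term can be absorbed. Estimating the last term by \eqref{cacc} proves \eqref{output}.

Now let $\phi=0$ and $u\in H^1$, and put $Y=[u]_0+\|f\|$. Then $\|v\|_{L^{q_0}\cap L^\infty}\le CY$, so $\|v\|_{L^{q_*,2}}\le CY$. By \eqref{gamma}, $\|\gamma\|_{\ell^2}\le CY$. By \eqref{young}, both $w=u-v=K_z*g$ and $\rho_z*g$ then have $L^2$ norm at most $CY$. Moreover $L_Vw=f+zw+\rho_z*g-Vv$, and by \eqref{levels},
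\[
\|Vv\|_{H^{-1}}\le C\|V\one_{|V|>1}\|_{L^{p_*}}\|v\|_{L^\infty}+\|V\one_{|V|\le1}\|_{L^{n+1}}\|v\|_{L^{q_0}}\le CY.
\]
Thus \eqref{global} gives $\|w\|_{H^1}\le CY$, and $\|u\|_{L^{q_*,2}}\le CY$.
\end{proof}

\subsection{Carleman estimates for the Laplacian}
Given $E\ge0$ and a weight $\phi$, let $P_\phi=e^\phi(\Delta+E)e^{-\phi}$. When $\phi=k\cdot x$ we write $P_k$. The proof of the next lemma uses the Littlewood--Paley argument of \cite{KRS}.

\begin{lemma}\label{linear}
Let $k\in\R^n\setminus\{0\}$, $\Lambda^{-1}\le|k|^2+E\le\Lambda$ and $\ell\ge1$. There are bounded Fourier multipliers $G$ and $\mathcal U$, with $\mathcal U$ unitary on $L^2$, such that $P_kG=GP_k=I+\ell^{-1}\mathcal UG$ and
\begin{equation}\label{G}
\|G\|_{L^{p_0}\to L^{q_0}}\le C,\qquad\|G\|_{L^{p_0}\to H^1}+\|G\|_{L^2\to L^{q_0}}\le C\ell^{1/2}.
\end{equation}
Here $C=C(n,\Lambda)$. Moreover, for Schwartz functions $w$,
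\begin{equation}\label{lincarl}
\|w\|_{L^{q_0}}\le C\|P_kw\|_{L^{p_0}}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $k=|k|e_n$. Put $\kappa^2=|k|^2+E$ and $z(t)=\kappa^2-i(2|k|t+\ell^{-1}\sgn t)$. Let $G$ and $\mathcal U$ have the symbols $-(|\xi|^2-z(\xi_n))^{-1}$ and $i\sgn\xi_n$. The stated identity is immediate.

Apply Cauchy's estimate and \eqref{free} on the disc of radius $\frac12|\Im z(t)|$ about $z(t)$. This shows that $R_0(z(t))$ and $t\frac d{dt}R_0(z(t))$ are bounded from $L^{p_0}$ to $L^{q_0}$, uniformly in $t\ne0$. For an interval $I$, let $\Pi_I$ be the multiplier $\one_I(\xi_n)$. These operators are uniformly bounded on $L^{p_0}$. If $I=[t_0,t_1)$ is a dyadic interval of either half-line, then
\[
-\Pi_IG=R_0(z(t_0))\Pi_I+\int_I\frac d{dt}R_0(z(t))\,\Pi_{[t,t_1)}\,dt .
\]
So $\|\Pi_IGf\|_{L^{q_0}}\le C\|\Pi_If\|_{L^{p_0}}$. Since $p_0\le2\le q_0$, the Littlewood--Paley inequality in $x_n$ and Minkowski's inequality give the first bound in \eqref{G}.

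Next let $y=R_0(\kappa^2+i/\ell)f$. Then $|\widehat{Gf}|\le|\hat y|$, and $|\langle f,y\rangle|\le C\|f\|_{L^{p_0}}^2$ by \eqref{free}. Taking imaginary and real parts of $\langle f,y\rangle$ gives
\[
\|y\|_{L^2}^2\le\ell|\langle f,y\rangle|,\qquad\|\nabla y\|_{L^2}^2\le\kappa^2\|y\|_{L^2}^2+|\langle f,y\rangle| .
\]
This proves the $L^{p_0}\to H^1$ bound for $G$ and for $G^*$. The last bound in \eqref{G} follows by duality. For \eqref{lincarl}, write $w=GP_kw-\ell^{-1}G\mathcal Uw$ and let $\ell\to\infty$.
\end{proof}

We also need the weights
\[
\phi_\epsilon(x)=k\cdot x+h(|x|),\qquad h(r)=\alpha r+\frac\beta\epsilon\log(1+\epsilon r),
\]
in the following two cases:
\begin{itemize}
\item[(I)] $E=1$, $k=0$, $\alpha=0$ and $\beta>0$;
\item[(II)] $E=0$, $\alpha>0$, $\beta>0$ and $\alpha+\beta<|k|$.
\end{itemize}
We pass from an $L^2$ estimate to an $L^p$ estimate by patching local parametrices, a method taken from Koch and Tataru \cite{KT}.

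\begin{proposition}\label{carleman}
In both cases there are $R$ and $C$, depending only on $n,k,\alpha,\beta$, such that
\begin{equation}\label{carl}
\|w\|_{L^{q_0}}\le C\|P_{\phi_\epsilon}w\|_{L^{p_0}},\qquad w\in C_0^\infty(\{|x|>4R\}),\quad0<\epsilon\le1/R .
\end{equation}
\end{proposition}

\begin{proof}
Write $\phi=\phi_\epsilon$, $r=|x|$, $\omega=x/r$ and $\zeta=\nabla\phi$. Unmarked norms are those of $L^2$. The Hessian of $\phi$ is $aI-b\,\omega\otimes\omega$, where $a=h'/r$ and $b=a-h''$. Since $h'=\alpha+\beta/(1+\epsilon r)$,
\[
a\le b\le2a,\qquad2a-b\ge\alpha/r,\qquad|\partial^\gamma a|+|\partial^\gamma b|\le C_\gamma ar^{-|\gamma|}.
\]
In both cases $h'\le C|\zeta|\le C$. For $r\ge R\ge1$ and $\epsilon\le1/R$ we have $rh'\ge\beta R/2$, and so
\begin{equation}\label{errors}
a^2+r^{-2}\le CR^{-1}a .
\end{equation}
The constants in Step 1 do not depend on $R$ or $\epsilon$.

{\bf Step 1 (The $L^2$ estimate).} Let $w\in C_0^\infty(\{r>R\})$ and $\mathcal N=\int a(|w|^2+|\nabla w|^2)$. We have $P_\phi=S+T$, where $S=\Delta+E+|\zeta|^2$ and $T=-2\zeta\cdot\nabla-\Delta\phi$. Integration by parts gives
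\begin{gather*}
\|P_\phi w\|^2=\|Sw\|^2+\|Tw\|^2+4\int\mathcal Q-\int(\Delta^2\phi)|w|^2,\\
\mathcal Q=a\big(|\nabla w|^2+|\zeta|^2|w|^2\big)-b\big(|\partial_rw|^2+(\omega\cdot\zeta)^2|w|^2\big).
\end{gather*}
The term containing $\Delta^2\phi$ is $O(R^{-1}\mathcal N)$. Put $\nu=\zeta/|\zeta|$, $\sigma=\omega\cdot\nu$ and $\mu=a-b(1-\sigma^2)$. Decomposing $\omega$ along $\nu$ shows that $|\partial_rw|^2\le(1-\sigma^2)|\nabla w|^2+3|\partial_\nu w||\nabla w|$. Hence
\begin{equation}\label{Q}
\begin{split}
\mathcal Q\ge{}&\big(\mu E+(2a-b)|\zeta|^2\big)|w|^2\\
&+\mu\big(|\nabla w|^2-(E+|\zeta|^2)|w|^2\big)-3b|\partial_\nu w||\nabla w| .
\end{split}
\end{equation}
In case (I), $\sigma=1$ and $\mu=a$. In case (II), $|\zeta|\ge|k|-\alpha-\beta>0$. In both cases the first term in \eqref{Q} is therefore at least $ca|w|^2$, and $|\mu|+r^2|\Delta\mu|\le Ca$.

For the second term we use the identity
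\begin{equation}\label{energy}
\int\mu\big(|\nabla w|^2-(E+|\zeta|^2)|w|^2\big)=-\Re\int\mu\,Sw\,\bar w+\frac12\int(\Delta\mu)|w|^2 .
\end{equation}
By \eqref{errors}, its modulus is at most $\frac18\|Sw\|^2+CR^{-1}\mathcal N$. For the third term, the definition of $T$ and the bound $h'\le C|\zeta|$ give $b|\partial_\nu w|\le Cr^{-1}(|Tw|+a|w|)$. Its integral thus has modulus at most $\frac18\|Tw\|^2+CR^{-1}\mathcal N$. Altogether,
\[
\|P_\phi w\|^2\ge\frac12\|Sw\|^2+c\int a|w|^2-CR^{-1}\mathcal N .
\]
Identity \eqref{energy}, with $a$ in place of $\mu$, gives $\mathcal N\le C\int a|w|^2+\|Sw\|^2$. So $\mathcal N\le C\|P_\phi w\|^2$ for large $R$.

Put $\ell=a^{-1/2}$ and apply this bound to $\ell^{1/2}w$. By \eqref{errors},
\[
|[P_\phi,\ell^{1/2}]w|\le C\ell^{1/2}r^{-1}(|w|+|\nabla w|)\le CR^{-1/2}\ell^{-1/2}(|w|+|\nabla w|).
\]
This term is absorbed for large $R$, and we obtain
\begin{equation}\label{L2}
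\|\ell^{-1/2}(|w|+|\nabla w|)\|\le C\|\ell^{1/2}P_\phi w\|,\qquad w\in C_0^\infty(\{r>R\}).
\end{equation}

{\bf Step 2 (Patching).} On $\{r>R\}$ we have $\ell\ge cR^{1/2}$ and $|\nabla\ell|\le C\ell/r\le CR^{-1/2}$. For large $R$ we can thus cover $\{r\ge2R\}$ by balls $B_i=B(x_i,\ell_i)$, where $\ell_i=\ell(x_i)\ge1$, with the following properties. The balls $3B_i$ lie in $\{r>R\}$ and have bounded overlap. On $3B_i$, $\ell$ is comparable to $\ell_i$. If $3B_i$ meets $\{r>4R\}$, it lies in $\{r>2R\}$.

Choose $\eta_i\in C_0^\infty(2B_i)$ with $\sum\eta_i=1$ on $\{r\ge2R\}$, and $\tilde\eta_i\in C_0^\infty(3B_i)$ equal to $1$ on $2B_i$. Their derivatives of order $m$ can be taken $O(\ell_i^{-m})$. Let $P_i,G_i,\mathcal U_i$ be the operators of Lemma \ref{linear} for the vector $\zeta(x_i)$ and the length $\ell_i$. The Hessian of $\phi$ is $O(\ell^{-2})$. So on $3B_i$ the operators $P_\phi-P_i$, $[P_\phi,\eta_i]$ and $[P_\phi,\tilde\eta_i]$ have order one and coefficients $O(\ell_i^{-1})$.

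Let $w$ be as in \eqref{carl}, and put $f=P_\phi w$ and $v=\sum\tilde\eta_iG_i\eta_if$. Then $v\in C_0^\infty(\{r>2R\})$, and $\|v\|_{L^{q_0}}\le C\|f\|_{L^{p_0}}$ by \eqref{G}. Moreover $P_\phi v=f+e$ with $e=\sum e_i$, where $e_i$ is supported in $3B_i$ and
\[
\|e_i\|\le C\ell_i^{-1}\|G_i\eta_if\|_{H^1}\le C\ell_i^{-1/2}\|\eta_if\|_{L^{p_0}}.
\]
Since $p_0\le2$, we get $\|\ell^{1/2}e\|\le C\|f\|_{L^{p_0}}$.

The remainder $y=w-v$ satisfies $P_\phi y=-e$. From $\eta_iy=G_i(P_i-\ell_i^{-1}\mathcal U_i)\eta_iy$ and \eqref{G},
\[
\|\eta_iy\|_{L^{q_0}}\le C\|\ell^{1/2}e\|_{L^2(3B_i)}+C\|\ell^{-1/2}(|y|+|\nabla y|)\|_{L^2(3B_i)}.
\]
Sum over $i$, using $q_0\ge2$, and apply \eqref{L2} to $y$. This gives $\|y\|_{L^{q_0}}\le C\|\ell^{1/2}e\|$, and \eqref{carl} follows.
\end{proof}

\begin{corollary}\label{decay}
In case {\rm(I)} or {\rm(II)}, let $V\in\cV$ and let $u\in H^1_{\rm loc}$ solve $L_Vu=Eu$. If $[u]_{k\cdot x+\alpha|x|+m\log\langle x\rangle}<\infty$ for every $m$, then $[u]_{k\cdot x+(\alpha+\beta)|x|}<\infty$.
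\end{corollary}

\begin{proof}
Let $v=\rho_E*u$, and let $\chi\in C_0^\infty$ equal $1$ on $B(0,5R)$. For $0<\epsilon\le1/R$ we have $[u]_{\phi_\epsilon}<\infty$, and all the functions $e^{\phi_\epsilon}\partial^\gamma v$ decrease rapidly. By approximation, \eqref{carl} applies to $e^{\phi_\epsilon}(1-\chi)v$. This gives \eqref{input} with $\Lambda$ and $\Gamma$ independent of $\epsilon$, because $\Gamma$ involves only $v$, $\nabla v$ and $e^{\phi_\epsilon}$ on the support of $\chi$. By \eqref{output}, $[u]_{\phi_\epsilon}$ stays bounded as $\epsilon\to0$. Fatou's lemma finishes the proof.
\end{proof}

\section{The limiting absorption principle and its applications}\label{sec3}

\subsection{Absence of positive eigenvalues and resonances}

\begin{proposition}\label{unique}
Let $V\in\cV$, and let $u\in L^{q_*,2}$ satisfy $u=-R_0(1+i0)Vu$. Then $u=0$.
\end{proposition}

\begin{proof}
The first two steps follow a familiar route, for which see \cite{FH,IS,KT}. The use of a whole family of linear weights in Step 3 is reminiscent of Wolff's method \cite{W2}.

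{\bf Step 1 (Polynomial decay).} Put $g=Vu\in L^{p_*,2}$. By \eqref{free}, $u\in L^{q_0}$. Since $\Delta u=g-u\in H^{-1}_{\rm loc}$, we have $u\in H^1_{\rm loc}$ and $L_Vu=u$. Thus $[u]_0<\infty$ by \eqref{cacc}. As $V$ is real,
\[
0=-\Im\langle u,g\rangle=\Im\langle R_0(1+i0)g,g\rangle=c\|\hat g\|_{L^2(S^{n-1})}^2 .
\]
The last equality extends from $C_0^\infty$ to $L^{p_*,2}$ by \eqref{free} and the Stein--Tomas theorem.

So $\rho_1*g$ lies in $L^{p_0}$ and its Fourier transform vanishes on $S^{n-1}$. Also $\rho_1*u=-R_0(1+i0)(\rho_1*g)$. By \eqref{IS}, hypothesis \eqref{input} holds with $\Gamma=0$ for the bounded weight $\phi=\log\mu$, and $\Lambda$ depends on $m$ but not on $\gamma$. Letting $\gamma\to0$ in \eqref{output} shows that $[u]_{m\log\langle x\rangle}<\infty$ for every $m$.

{\bf Step 2 (Superexponential decay).} Case (I) of Corollary \ref{decay} now gives $[u]_{\beta|x|}<\infty$ for every $\beta$. Equivalently, $e^{\beta|x|}(|u|+|\nabla u|)\in L^2$ for every $\beta$.

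{\bf Step 3 (Passage to zero energy).} Suppose that $u\ne0$. For $\tau\ge1$ put $u_\tau=u(\cdot/\tau)$ and $V_\tau=\tau^{-2}V(\cdot/\tau)\in\cV$. Then $L_{V_\tau}u_\tau=\tau^{-2}u_\tau$. Let $\mathcal B$ be the closed unit ball centred at $2e_1$.

By Step 2, $e^{k\cdot x}(\rho_{\tau^{-2}}*u_\tau)$ is a Schwartz function. So \eqref{lincarl} gives \eqref{input} for $\phi=k\cdot x$, with $\Gamma=0$ and with $\Lambda$ independent of $\tau\ge1$ and $k\in\mathcal B$. Lemma \ref{local} provides sets $J_\tau$ with $\#J_\tau\le N$ such that
\begin{equation}\label{max}
[u_\tau]_{k\cdot x}\le C\max_{j\in J_\tau}e^{k\cdot j}\|u_\tau\|_{L^2(Q_j^*)},\qquad k\in\mathcal B .
\end{equation}
Here $C$ and $N$ do not depend on $\tau$, and the maximum is positive.

Let $\Sigma_j$ be the set of $k\in\mathcal B$ for which the maximum is attained at $j$. It is the intersection of $\mathcal B$ with finitely many half-spaces, or is empty, so it is convex. For some $j=j_\tau$ we have $|\Sigma_j|\ge|\mathcal B|/N$. The volume of a convex body is at most its inradius times its surface area, and the surface area of $\Sigma_j$ is at most that of $\mathcal B$. Hence $\Sigma_{j_\tau}$ contains a ball $B(k_\tau,\varrho)$ with $\varrho=1/(nN)$. Define
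\[
U_\tau=\frac{u_\tau(\cdot+j_\tau)}{\|u_\tau\|_{L^2(Q_{j_\tau}^*)}},\qquad W_\tau=V_\tau(\cdot+j_\tau)\in\cV .
\]
Then $\|U_\tau\|_{L^2(Q_0^*)}=1$. By \eqref{max}, $[U_\tau]_{k\cdot x}\le C$ for all $k\in B(k_\tau,\varrho)$. In particular $U_\tau$ is bounded in $H^1_{\rm loc}$.

Choose a sequence $\tau\to\infty$ along which $k_\tau\to k_\infty$, $U_\tau\rightharpoonup U$ in $H^1_{\rm loc}$, and $W_\tau\to W\in\cV$ as in Lemma \ref{compact}. That lemma, Rellich's theorem and Fatou's lemma give
\begin{equation}\label{limit}
L_WU=0,\qquad\|U\|_{L^2(Q_0^*)}=1,\qquad[U]_{k\cdot x}<\infty\quad\text{for }k\in B(k_\infty,\varrho).
\end{equation}

{\bf Step 4 (Decay of the limit in all directions).} Let $\Omega$ be the interior of $\{k:[U]_{k\cdot x}<\infty\}$. It is nonempty by \eqref{limit}. Take $k\in\Omega\setminus\{0\}$. For small $\delta>0$ the points $k\pm\delta e_i$, $1\le i\le n$, lie in $\Omega$, and so $[U]_{k\cdot x+\delta|x|/\sqrt n}<\infty$. Case (II) of Corollary \ref{decay} thus applies with a small $\alpha>0$ and any $0<\beta<|k|-\alpha$. It shows that
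\[
B(k,|k|)\subset\Omega .
\]
Consequently $\Omega\setminus\{0\}$ is closed as well as open in the connected set $\R^n\setminus\{0\}$, and must equal it. Taking $k=\pm e_i$, we see that $\|U\|_{H^1(Q_j)}$ decays exponentially in $j$. So $U\in H^1$. Since $W\in\cV$ and $L_WU=0$, inequality \eqref{regular} gives $U=0$. This contradicts \eqref{limit}.
\end{proof}

\subsection{Uniform resolvent estimates}
We can now prove the first two theorems.

\medskip
{\bf Proof of Theorem \ref{main}.} Since $\cV$ is invariant under dilations and $V$ is real, it is enough to prove \eqref{mainest} for $|z|=1$ and $\Im z>0$.

{\bf Step 1 (The pair $(p_*,q_*)$).} Suppose that no constant works for the whole class $\cV$. Then there are $V_m\in\cV$, points $z_m$ as above, and functions $u_m=R_{V_m}(z_m)f_m\in H^1$ with
\[
\|u_m\|_{L^{q_*,2}}=1,\qquad\|f_m\|_{L^{p_*,2}}\to0 .
\]
By \eqref{offaxis}, $\Im z_m\to0$, and so $z_m\to1$. By \eqref{free}, hypothesis \eqref{input} holds with $\phi=0$ and $\Gamma=0$. The last assertion of Lemma \ref{local} then gives $j_m$ such that $\|u_m\|_{L^2(Q_{j_m}^*)}\ge c$ for large $m$. After translations we may assume that $j_m=0$.

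By \eqref{cacc}, $u_m$ is bounded in $H^1_{\rm loc}$. Pass to a subsequence along which $u_m\rightharpoonup u$ in $H^1_{\rm loc}$ and in $L^{q_*,2}$, and $V_m\to V\in\cV$ as in Lemma \ref{compact}. Rellich's theorem shows that $u\ne0$. The functions $V_mu_m$ are bounded in $L^{p_*,2}$ and tend to $Vu$ in distributions, hence weakly. Applying \eqref{weak} to
\[
u_m=R_0(z_m)(f_m-V_mu_m)
\]
gives $u=-R_0(1+i0)Vu$. This contradicts Proposition \ref{unique}.

{\bf Step 2 (The other exponents).} If $(p,q)$ is as in the theorem, then $(p,q_*)$ and $(p_*,q)$ also satisfy \eqref{range}. So \eqref{mainest} follows from \eqref{free}, Step 1 and the identity
\[
R_V=R_0-R_0VR_0+R_0VR_VVR_0,
\]
which holds between operators from $H^{-1}$ to $H^1$.

{\bf Step 3 (Boundary values).} Let $f\in C_0^\infty$ and let $z_m\to1$ with $\Im z_m>0$. The sequence $R_V(z_m)f$ is bounded in $L^{q_*,2}$. By \eqref{weak}, each weak limit point solves $u=R_0(1+i0)(f-Vu)$. By Proposition \ref{unique} this equation has at most one solution, so the sequence converges weakly. By scaling, conjugation, density and \eqref{mainest}, $R_V(z):L^{p,2}\to L^{q,2}$ extends weakly continuously to $(0,\infty)$ from either side. Stone's formula shows that the spectrum in $(0,\infty)$ is purely absolutely continuous, with the weakly continuous density
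\begin{equation}\label{stone}
dE_H(\lambda)=\frac1{2\pi i}\big(R_V(\lambda+i0)-R_V(\lambda-i0)\big).
\end{equation}
Zero is not an eigenvalue, by \eqref{regular}.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{positive}.} Here $V\in\cV(M,1)$, and we may again take $|z|=1$. If $\Re z<0$, then $\|\nabla u\|_{L^2}^2\le\Re\langle(L_V-z)u,u\rangle$. This gives the bound for $(p_*,q_*)$, and Step 2 above applies. Call a pair in \eqref{range} \emph{good} if the asserted bound holds for it. We know that all pairs with $p\ge p_*$ and $q\le q_*$ are good.

{\bf Step 1 (The resolvent).} Let $G=(H+1)^{-1}$. Since $V\ge0$, the heat kernel of $H$ is dominated by the free one, and $|Gf|\le(1-\Delta)^{-1}|f|$. So $G$ maps $L^{p,2}$ to $L^{q,2}$ whenever $1<p\le q<\infty$ and $\frac1p-\frac1q\le\frac2n$. The identity
\[
R_V(z)=G+(z+1)G^2+(z+1)^2GR_V(z)G
\]
yields a monotonicity property: if $(p_1,q_1)$ is good, then so is every pair in \eqref{range} with $p\le p_1$ and $q\ge q_1$. It therefore suffices to treat pairs on the line $\frac1p-\frac1q=\frac2{n+1}$.

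Put $\delta=\frac2n-\frac2{n+1}$. The pairs on this line with $\frac1{q_*}\le\frac1q\le\frac1{q_*}+\delta$ are good. If $q>q_*$, define $\frac1{p_1}=\frac1p+\delta$ and $\frac1{q_1}=\frac1q+\delta$. As $\delta\le\frac1{2n}$, both $(p_1,q_1)$ and $(p_1,q)$ satisfy \eqref{range}. Suppose that $(p_1,q_1)$ is good. Then $(p_1,q)$ is good by monotonicity. Since $V$ maps $L^{q,2}$ to $L^{p_1,2}$, the identity $R_V=R_0-R_VVR_0$ shows that $(p,q)$ is good. Finitely many such steps reach any pair on the line with $q>q_*$. The pairs with $p<p_*$ follow by duality.

{\bf Step 2 (The spectral measure).} By scaling we may take $\lambda=1$. The case $p=p_0$ follows from \eqref{stone}. The operator $G^n$ is dominated by convolution with a function in $L^1\cap L^\infty$. So it maps $L^p$ to $L^{p_0}$ for $1\le p\le p_0$. As in \cite{HYZ}, the identity $dE_H(1)=4^nG^n\,dE_H(1)\,G^n$ now gives \eqref{measure}.\hfill$\Box$

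\subsection{Applications to spectral multipliers and Strichartz estimates}
The first corollary extends the multiplier results of \cite{HYZ} to all nonnegative potentials in $L^{n/2,\infty}$.

\begin{corollary}
Let $0\le V\in L^{n/2,\infty}$, $1\le p\le p_0$ and $s_p=n(\frac1p-\frac12)$.

{\rm(i)} Let $F$ be a bounded Borel function. Suppose that $\sup_{t>0}\|\eta F(t\cdot)\|_{W^{s,2}}<\infty$ for some $s>s_p$ and some nonzero $\eta\in C_0^\infty(0,\infty)$. Then $F(\sqrt H)$ is bounded on $L^r$ for $p<r<p'$.

{\rm(ii)} Uniformly in $R>0$, the Bochner--Riesz means $(1-H/R)_+^\delta$ are bounded on $L^p$ if $\delta>s_p-\frac12$, and are of weak type $(p,p)$ if $\delta=s_p-\frac12$.
\end{corollary}

\begin{proof}
Chen, Ouhabaz, Sikora and Yan \cite[Theorems A and C, Proposition 2.4]{COSY} prove these conclusions for any nonnegative self-adjoint operator on $L^2(\R^n)$ that has finite propagation speed and satisfies \eqref{measure}. Finite propagation speed follows from the domination of $e^{-tH}$ by $e^{t\Delta}$, through the Davies--Gaffney estimate. Theorem \ref{positive} supplies \eqref{measure}.
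\end{proof}

The second corollary uses the perturbation argument of Rodnianski and Schlag \cite{RS}, in the endpoint form of \cite{BPST}.

\begin{corollary}
Let $V\in\cV(M,A)$ and $P_+=E_H((0,\infty))$. If $2\le a\le\infty$ and $\frac2a+\frac nb=\frac n2$, then
\[
\|e^{-itH}P_+f\|_{L^a(\R;L^b(\R^n))}\le C(n,M,A)\|f\|_{L^2}.
\]
If $H\ge0$, then $P_+=I$.
\end{corollary}

\begin{proof}
Let $w=|V|^{1/2}\in L^{n,\infty}$. It maps $L^2$ to $L^{p_*,2}$ and $L^{q_*,2}$ to $L^2$. By Theorem \ref{main}, $wR_V(z)w$ is bounded on $L^2$, uniformly for $\Re z>0$ and $\Im z\ne0$. Put $u=e^{-itH}P_+f$. Kato's local smoothness theorem \cite[Theorem XIII.30]{ReS} gives $\|wu\|_{L^2_tL^2_x}\le C\|f\|_{L^2}$. Hence $\|Vu\|_{L^2_tL^{p_*,2}_x}\le C\|f\|_{L^2}$.

For $f\in D(H)$, the equation $i\partial_tu+\Delta u=Vu$ holds in $C(\R;H^{-1})$. Duhamel's formula and the Lorentz space endpoint estimate of Keel and Tao \cite[Theorem 10.1]{KeT} give
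\[
\|u\|_{L^2_tL^{q_*,2}_x}\le C\big(\|f\|_{L^2}+\|Vu\|_{L^2_tL^{p_*,2}_x}\big)\le C\|f\|_{L^2}.
\]
The other pairs follow by interpolation with the conservation of the $L^2$ norm.
\end{proof}

\section{Necessity of the assumptions}\label{sec4}

{\bf Proof of Theorem \ref{sharp}.} Let $\theta\in C_0^\infty(B(0,2))$ equal $1$ on $B(0,1)$.

{\bf Part (i).} Letting $m\to\infty$ gives $\|y\|_{L^{q_*,2}}\le C\|L_Vy\|_{L^{p_*,2}}$ for $y\in C_0^\infty$. The space $\Delta C_0^\infty$ is dense in $L^{p_*,2}$, because $L^{q_*,2}$ contains no nonzero harmonic function. So the inequality extends to all $y\in(-\Delta)^{-1}L^{p_*,2}$.

Given $u\in\dot H^1$, put $f=L_Vu$ and $w=(-\Delta)^{-1}f$. Then $y=u-w=-(-\Delta)^{-1}Vu$ satisfies $L_Vy=-Vw$. Hence $\|u\|_{L^{q_*,2}}\le C\|w\|_{L^{q_*,2}}\le C\|f\|_{\dot H^{-1}}$, and
\[
\|\nabla u\|_{L^2}\le\|f\|_{\dot H^{-1}}+\|Vu\|_{\dot H^{-1}}\le C\|f\|_{\dot H^{-1}} .
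\]

{\bf Part (ii).} We construct quasimodes, in the spirit of Duyckaerts \cite{Du}. Fix $r_0$ so large that $-\Delta+\one_{|x|>r_0}$ has an eigenvalue $E\in(0,1)$. The eigenfunction $\psi$ and its gradient are bounded and decay exponentially. Since $W\notin L^{n/2,\infty}$, for each integer $j>r_0$ there is $t_j>0$ with
\[
t_j^{n/2}|\{W>t_j\}|\ge2^j|B(0,2j)| .
\]
Choose $x_j$ so that the balls $B(x_j,2jt_j^{-1/2})$ are disjoint and locally finite. Put
\[
V=\sum_jt_j\one_{\{r_0<t_j^{1/2}|x-x_j|<2j\}} .
\]
Then $|\{V>t\}|\le\sum_{t_j>t}2^{-j}|\{W>t_j\}|\le|\{W>t\}|$. Let $u_j(x)=(\theta(\cdot/j)\psi)(t_j^{1/2}(x-x_j))$ and $z_j=t_j(E+i/j)$. As $j\to\infty$,
\[
\|u_j\|_{L^{q,2}}\ge ct_j^{-\frac n{2q}},\qquad\|(-\Delta+V-z_j)u_j\|_{L^{p,2}}=o(1)\,t_j^{1-\frac n{2p}}.
\]
Since $|z_j|$ is comparable to $t_j$, this contradicts \eqref{mainest}.

{\bf Part (iii).} By duality we may assume that $q>q_*$. Choose $\nu>0$ with $q(\frac n2-1-\nu)>n$, and let $V=(\nu^2-\frac{(n-2)^2}4)|x|^{-2}$. Zero is regular by Hardy's inequality. For $z\notin\R$, let
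\[
u(x)=\theta(x)|x|^{1-\frac n2}J_\nu(\sqrt z\,|x|),
\]
where $J_\nu$ is the Bessel function. Then $u\in H^1$ and $(L_V-z)u\in C_0^\infty$. Near the origin $|u|$ is comparable to $|x|^{1-\frac n2+\nu}$, so $u\notin L^{q,2}$. Thus $R_V(z)$ does not map $L^{p,2}$ to $L^{q,2}$.\hfill$\Box$

\end{document}
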